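\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcounter{prg}[section]
\renewcommand{\theprg}{\thesection.\arabic{prg}}
\newcommand{\prg}[1]{\par\bigskip\noindent\refstepcounter{prg}{\bf\theprg\ #1.}\ }
\newtheorem{theorem}{Theorem}[prg]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lie}{\mathcal L}
\newcommand{\kF}{\boldsymbol\kappa}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title{\Large\bf Tautness for complete riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

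\begin{abstract}
Royo Prieto, Saralegi-Aranguren and Wolak characterized tautness cohomologically for the regular part of a singular riemannian foliation of a compact manifold. We treat every riemannian foliation $\F$ admitting a complete bundle-like metric. Such a foliation is taut if and only if its leaves are not relatively compact or its tautness class $\kF\in H^1(M/\F)$ vanishes. The minimizing metric can then be chosen complete and bundle-like.

More precisely, if the leaves are not relatively compact, every basic $1$-form is the mean curvature form of a complete bundle-like metric. In all cases, the basic mean curvature forms of the transversally complete metrics whose leaf closures have finite volume are exactly the representatives of $\kF$. Examples show that completeness cannot be dropped.
\end{abstract}

A foliation is \emph{taut} when some riemannian metric makes all its leaves minimal. For a riemannian foliation $\F$ of codimension $n$ on a closed manifold $M$, this property is read in the basic cohomology. X.~Masa \cite{Ma} proved, under orientability assumptions, that it amounts to $H^n(M/\F)\neq0$. J.~A.~\'Alvarez L\'opez \cite{A1} found a class $\kF\in H^1(M/\F)$ which is the only obstruction to tautness. D.~Dom\'inguez \cite{D} showed that $\kF$ is represented by the mean curvature form $\kappa$ of a suitable metric. By the duality of \cite{KT}, a third criterion is $H^0_\kappa(M/\F)\ne0$.

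On an open manifold a basic mean curvature form need not be closed (cf.\ \cite{CE}). Nevertheless J.~I.~Royo Prieto, M.~Saralegi-Aranguren and R.~Wolak \cite{RSW1} recovered the class $\kF$ and the three criteria for \emph{CERFs}, the regular strata of singular riemannian foliations of compact manifolds. They later treated the other strata (cf.\ \cite{RSW2,RSW3}). H.~Nozawa and Royo Prieto \cite{NR} settled the case of transversally complete flows. Their proof rests on a fact special to dimension one: such a flow has compact leaf closures or is an $\R$-bundle.

In higher dimension the closest work is that of Nozawa \cite{N}. He shows that a riemannian foliation with complete holonomy pseudogroup has a metric whose mean curvature form is basic and closed. He also shows that it is taut when Sergiescu's orientation sheaf has holonomy in $\{\pm1\}$, and that the converse fails. These statements leave open which foliations are taut, and they give no control on the completeness or the volume of the metric.

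\medskip

We answer these questions for every \emph{complete} foliation, that is, every foliation admitting a complete bundle-like metric. This class contains all riemannian foliations with relatively compact leaves, and hence all CERFs. Say that a bundle-like metric has \emph{finite type} if it is transversally complete and the leaf closures have finite volume. A complete foliation carries a class $\kF\in H^1(M/\F)$, extending those of \cite{A1,RSW1}, and we prove the following.
\begin{itemize}
\item[-] If the leaves are not relatively compact, \emph{every} basic $1$-form is the mean curvature form of a complete bundle-like metric (Theorem \ref{TB}).
\item[-] A basic $1$-form is the mean curvature form of a metric of finite type if and only if it is closed and represents $\kF$ (Theorem \ref{TA}). When $\dim\F\ge2$ this metric can be chosen complete.
\end{itemize}
It follows that the three criteria of \cite{RSW1} hold for all complete foliations, where they detect minimizing metrics of finite type (Theorem \ref{TC}). For tautness itself we obtain (Theorem \ref{TD})
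$$
\F\hbox{ is taut}\iff \kF=0\ \hbox{ or the leaves are not relatively compact,}
$$
and a taut complete foliation always has a complete bundle-like minimizing metric.

One would like to remove the completeness hypothesis too. This is impossible (Theorem \ref{TE}). The last equivalence already fails under Nozawa's weaker hypothesis of a complete pseudogroup. Moreover, some riemannian flow has no metric at all with basic mean curvature form.

\medskip

The proofs have two ingredients. The first is an exhaustion function with no leafwise local maxima (or no minima, outside a controlled set) and with bounded horizontal derivative. Related functions without the derivative bound appear in \cite{GW,De} for open manifolds and in \cite{BM} for foliations. The bound is what makes our metrics complete. The second ingredient is a twisted invariant leafwise density with compact support in each leaf closure. Its existence is a form of Nozawa's computation of Haefliger cohomology in degree zero \cite{N}, which goes back to \cite{Ma,D} for closed manifolds. We give an independent proof, based on the derived series and the Solovay--Kitaev argument.

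\bigskip

Throughout, $M$ is a connected, second countable, Hausdorff manifold without boundary. The foliation $\F$ has dimension $p\ge1$ and codimension $n$. Objects are smooth unless we say otherwise.

\section{Riemannian foliations}

We recall the structure of complete foliations (cf.\ \cite{Mo}) and construct the exhaustion functions used later.

\prg{Complete foliations}\label{complete}
A vector field is \emph{foliate} if its local flow preserves $\F$. Its class modulo $T\F$ is a \emph{transverse field}. A bundle-like metric consists of a holonomy invariant metric $g_T$ on $TM/T\F$, a complement $Q$ of $T\F$, and a metric on $T\F$. Curves tangent to $Q$ are \emph{horizontal}. The metric is \emph{transversally complete} if the horizontal geodesics are defined for all time. A foliation having such a metric is complete (cf.\ \cite[Proposition 15.1]{AM}).

Except in \ref{cerf}, \ref{pairs} and \ref{examples}, we fix a complete bundle-like metric $g$, with distance $d$, transverse part $g_T$ and normal bundle $Q$. Then $Q$ is an Ehresmann connection (cf.\ \cite{BH}), which gives the \emph{sliding property}:

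\smallskip
\noindent(S) {\em If a horizontal curve of length $l$ joins $x$ to $x'$ and $\gamma$ is a leaf path starting at $x$, there is a leaf path $\gamma'$ starting at $x'$ with $d(\gamma(t),\gamma'(t))\le l$ for all $t$.}
\smallskip

Fix $x_0\in M$, write $L_x$ for the leaf through $x$, and put
$$
r(x)=d(x_0,x),\qquad b(x)=\inf_{L_x} r .
$$
The function $b$ is constant on leaves. By (S) it is $1$-Lipschitz along horizontal curves, so it is locally $1$-Lipschitz for $g_T$ on local quotients. Hence \emph{$b$ is $1$-Lipschitz for every bundle-like metric with transverse part $g_T$}. The set $\{b\le t\}$ is the union of the leaf closures which meet the compact set $\{r\le t\}$.

A closed set $S\subset M$ is \emph{vertically compact} if $S\cap\{b\le t\}$ is compact for every $t$. The set $\{r=b\}$ is vertically compact. So is any closed neighborhood of finite radius of a vertically compact set.

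\prg{Molino's description}\label{molino}
Let $q\colon P\to M$ be the $O(n)$-bundle of transverse orthonormal frames. It carries an invariant foliation $\F^1$ whose leaves cover those of $\F$. The complement $Q^1=(dq)^{-1}Q$ has a global frame $X_1,X_2,\dots$ of foliate fields. It consists of the standard horizontal fields of the transverse Levi-Civita connection and of fundamental fields. The orbits of the former project to horizontal geodesics, so the $X_a$ are complete whenever the metric is transversally complete.

For a complete foliation we use the following structure theorems (cf.\ \cite[Chapters 4 and 5]{Mo} and \cite{Fe}).
\begin{itemize}
\item[(a)] The leaf closures of $\F^1$ are the fibers of an $O(n)$-equivariant bundle $\pi\colon P\to W$. It has local trivializations $U\times N$ in which $\F^1$ is the product of the foliation by points with a foliation of $N$.
\item[(b)] The leaf closures of $\F$ are submanifolds, and $W/O(n)$ is the space of these closures. The map $q$ makes each fiber of $\pi$ a principal bundle, with compact group, over a leaf closure of $\F$.
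\item[(c)] The foliation of $N$ is a Lie foliation with dense leaves. There are a simply connected Lie group $G$, a dense subgroup $\Gamma$, a Galois covering $\widehat N\to N$ with group $\Gamma$, and a $\Gamma$-equivariant locally trivial bundle $\widehat N\to G$ whose fibers are the lifted leaves. The transverse fields of $N$ are the left invariant fields of $G$.
\end{itemize}
In particular, either all the leaves of $\F$ are relatively compact or none is. The basic functions of $P$ are the functions on $W$, and every foliate field $X$ of $P$ projects to a field $\overline X$ of $W$. The function $b$ induces a proper function on $W$. Thus a closed set $S$ is vertically compact exactly when $\pi$ is proper on $q^{-1}(S)$.

\prg{The CERFs}\label{cerf}
The distance to the singular set of a singular riemannian foliation of a compact manifold is constant along the leaves (cf.\ \cite{Mo}). So the leaves of a CERF are relatively compact, and the next statement places the CERFs in our framework.

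\begin{proposition}
A riemannian foliation whose leaves are relatively compact is complete.
\end{proposition}

\begin{proof}
Take any bundle-like metric $g$, a leaf closure $K$, and a neighborhood $O$ of $K$. Choose $\varepsilon$ so that the closed $2\varepsilon$-neighborhood of $K$ is a compact subset of $O$. A shortest path from $K$ to a point at distance less than $\varepsilon$ is horizontal, and it can be slid slightly along the leaves. Hence the continuous function $f=\max(0,\varepsilon-d(\cdot,K))$ has a leafwise local minimum at every point, and so it is constant on leaves.

Lift $f$ to $P$ and replace it by $\int f\circ\exp(\sum t_aX_a)\,k(t)\,dt$, where $k\ge0$ is a bump function concentrated near $0$. On local quotients this is a smoothing operator. Averaging over $O(n)$, we obtain a smooth basic function $\ge0$ on $M$, positive on $K$, with compact support in $O$.

The supports of such functions yield an exhaustion of $M$ by compact saturated sets $K_j\subset\inte K_{j+1}$. For each $j$, a finite combination of them is at least $j$ on $K_j\setminus\inte K_{j-1}$ and vanishes on $K_{j-2}$. The sum $\rho$ of these combinations is basic and proper. Then $g+d\rho^2$ is bundle-like and complete.
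\end{proof}

\prg{Adapted exhaustions}
We write $\nabla$ and $\Delta=\dv\nabla$ for the gradient and the Laplacian along the leaves. An \emph{exhaustion} is a proper function which is bounded below.

\begin{lemma}\label{escape}
Suppose that the leaves are not relatively compact, and let $R>0$. If $r(x)$ is large enough, the component of $x$ in $L_x\cap\{r>R\}$ is unbounded in $M$.
\end{lemma}

\begin{proof}
Suppose that these components are bounded for a sequence $x_j$ with $r(x_j)\to\infty$. The leaves are unbounded, so for large $j$ there is a leaf path $\gamma_j$ in $\{r\ge R+2\}$ from a point $y_j$ with $r(y_j)=R+2$ to $x_j$. We may assume that $y_j$ converges.

For $j$ and $k$ large, $y_k$ is joined to $y_j$ by a horizontal curve followed by a leaf path, each of length less than $1$. Slide $\gamma_k$ along the horizontal curve. We get a path in $L_{x_j}\cap\{r>R\}$ from $y_j$ to a point within distance $1$ of $x_k$. Fixing $j$ and letting $k\to\infty$, we see that the component of $x_j$ is unbounded, a contradiction.
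\end{proof}

\begin{proposition}\label{exh}
Let $\sigma=\pm1$. If $\sigma=1$, assume that the leaves are not relatively compact. There are a smooth function $u$ on $M$ and a vertically compact set $C$, empty if $\sigma=1$, such that
\begin{itemize}
\item[(a)] $\sigma u$ is an exhaustion,
\item[(b)] $|du(X)|\le4|X|$ for $X\in Q$, and
\item[(c)] $\Delta u>0$ at each point of $M\setminus\inte C$ where $\nabla u=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $C_0=\emptyset$ if $\sigma=1$ and $C_0=\{r=b\}$ if $\sigma=-1$. Let $C_k$ be the closed $k$-neighborhood of $C_0$. We shall take $C=C_5$. A \emph{support} of a function $f$ at $x$ is a smooth function $\ell\le f$, defined near $x$, with $\ell(x)=f(x)$. It is \emph{regular} if $\nabla\ell(x)\ne0$. We proceed in three steps.

\smallskip
{\em (i) A function with regular supports.} For each $x\notin C_0$ choose an embedded leaf arc $\gamma_x$ from $x$ to a point $x'$ with $\sigma r(x')>\sigma r(x)$. We do this so that $\min_{\gamma_x}r\to\infty$ as $r(x)\to\infty$. For $\sigma=1$ this is possible by Lemma \ref{escape}. For $\sigma=-1$, the leaf of $x$ contains points where $r<r(x)$. We follow a leaf path towards one of them and stop once $r$ has dropped by a small amount.

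Thicken $\gamma_x$ to a compact flow box $T_x=[-\delta,1]\times D$ lying within distance $1$ of $\gamma_x$. Here $D$ is a closed disc, the coordinates are $(t,y)$, the field $\partial_t$ is tangent to $\F$, and $x=(0,0)$, $x'=(1,0)$. Choose a function $a(t)$ with $a'>0$ and
$$
a(-\delta)<\sigma r(-\delta,0),\qquad \sigma r(x)<a(0)<a(1)<\min(\sigma r(x'),\sigma r(x)+1).
$$
For $K$ large, $\ell_x=a(t)-K|y|^2$ is smaller than $\sigma r$ on $\partial T_x$. It has no leafwise critical point. For $x\in C_0$, let $T_x$ be a coordinate ball centered at $x$ and lying within distance $1$ of it. Put $\ell_x=\sigma r(x)+1-K|y|^2$, with $K$ so large that again $\ell_x<\sigma r$ on $\partial T_x$.

In all cases $\ell_x(x)>\sigma r(x)$ and $\ell_x\le\sigma r(x)+1$. Choose points $x_i$, finitely many in each compact set, such that the open sets $\{\ell_{x_i}>\sigma r\}$ cover $M$. The family $\{T_{x_i}\}$ is locally finite, because $\min_{T_{x_i}}r\to\infty$. Put
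$$
f(y)=\max\{\ell_{x_i}(y)\ |\ y\in T_{x_i}\}>\sigma r(y).
$$
An index $i$ does not contribute near $\partial T_{x_i}$, so $f$ is locally a maximum of finitely many smooth functions. Thus $f$ is continuous and has a support at every point, regular outside $C_1$. Moreover $\sigma f$ is an exhaustion. For $\sigma=1$ this follows from $f>r$, and for $\sigma=-1$ from $-\ell_{x_i}\ge r(x_i)-1$.

Choose $t_0<\min\sigma f$ and $t_0<t_1<t_2<\cdots\to\infty$ such that the closed $1$-neighborhood of $\{\sigma f\le t_j\}$ lies in $\{\sigma f<t_{j+1}\}$. Compose $\sigma f$ with an increasing diffeomorphism of $\R$ sending each $t_j$ to $j$. This keeps the previous properties and gives in addition
\begin{equation}\label{coarse}
|f(x)-f(y)|\le2d(x,y)+2 .
\end{equation}

{\em (ii) Bounding the horizontal slope.} Define
$$
F(x)=\sup_c\ \big(f(c(1))-3\len c\big),
$$
where $c\colon[0,1]\to M$ runs over the Lipschitz horizontal curves starting at $x$. By \eqref{coarse} we have $f\le F\le f+2$, and only curves of length at most $2$ matter. Parametrize them with constant speed. Uniform limits of such curves are horizontal, and length is lower semicontinuous. Since $g$ is complete, the supremum is attained and $F$ is upper semicontinuous. By concatenation of curves, $F$ is $3$-Lipschitz along horizontal curves.

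Let $c$ be maximizing for $x$. On each of finitely many subintervals write $\dot c=\sum a_i(t)E_i$, where $(E_i)$ is a local orthonormal frame of $Q$ made of foliate fields. The flows of these time dependent fields compose to a foliated diffeomorphism $\Phi$ from a neighborhood of $x$ to a neighborhood of $c(1)$. Each point $z$ is joined to $\Phi(z)$ by a horizontal curve of the same length as $c$. So, if $\ell$ is a support of $f$ at $c(1)$, then $\ell\circ\Phi-3\len c$ is a support of $F$ at $x$.

Hence $F$ is continuous and has a support at every point, regular outside $C_3$. The Lipschitz property gives $|d\ell(X)|\le3|X|$ for any support $\ell$ of $F$ at $x$ and any $X\in Q_x$.

\smallskip
{\em (iii) Smoothing.} We use a regularized maximum, in the manner of Richberg. Given $x$, take a support $\ell$ of $F$ at $x$, regular if $x\notin C_3$. On a small closed coordinate ball $V_x$ centered at $x$, lying within distance $1$ of $x$, consider $\ell-|y|^2+\varepsilon$. If the ball and then $\varepsilon>0$ are small, this function
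\begin{itemize}
\item[-] is greater than $F$ at $x$, smaller than $F$ on $\partial V_x$, and at most $F+1$;
\item[-] has horizontal derivative bounded by $4$;
\item[-] has no leafwise critical point if $x\notin C_3$.
\end{itemize}
Choose a locally finite family $(V_i,\ell_i)$ of these functions such that the sets $\{\ell_i>F\}$ cover $M$.

For $0<\delta_i\le1$ put $\chi_i(t)=\exp(1/\delta_i-1/(t+\delta_i))$ if $t>-\delta_i$, and $\chi_i(t)=0$ otherwise. Then $\chi_i(0)=1$, and $\chi_i''/\chi_i'\ge\delta_i^{-2}-2\delta_i^{-1}$ on $]-\delta_i,0]$. Take $\delta_i$ so small that $\ell_i+\delta_i<F$ on $\partial V_i$. If the center of $V_i$ is not in $C_3$, require also that
\begin{equation}\label{convex}
\chi_i''(t)|\nabla\ell_i|^2+\chi_i'(t)\Delta\ell_i>0\quad\hbox{on }V_i,\hbox{ for }-\delta_i<t\le0 .
\end{equation}
The sum $\sum_{V_i\ni z}\chi_i(\ell_i(z)-t)$ is smooth on $\{(z,t)\ |\ t>F(z)\}$. It exceeds $1$ for $t$ close to $F(z)$ and vanishes for $t\ge F(z)+2$. Its $t$-derivative is negative wherever the sum is positive. So the equation
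$$
\sum_i\chi_i(\ell_i-u)=1
$$
defines a smooth function $u$ with $F<u<F+2$ and $\ell_i\le u$. This gives (a). Differentiating once shows that $du$ is a convex combination of the $d\ell_i$, which gives (b). At a point where $\nabla u=0$, applying $\Delta$ gives
$$
\Big(\sum\chi_i'\Big)\Delta u=\sum\big(\chi_i''|\nabla\ell_i|^2+\chi_i'\Delta\ell_i\big).
$$
Outside $\inte C_5$ every ball involved has its center outside $C_3$. So \eqref{convex} gives (c).
\end{proof}

\section{Tautness}

We first turn the prescription of the mean curvature into a linear problem. We then construct $\kF$, solve the problem, and deduce the characterizations of tautness.

\prg{Basic cohomology}
We write $H^*(M/\F)$ for the cohomology of basic forms. We write $H^*_{tc}(M/\F)$ for the cohomology of those basic forms whose support has compact image in the space of leaf closures. When the leaves are relatively compact, this is the compactly supported basic cohomology of \cite{RSW1}. For a closed basic $1$-form $\kappa$, the twisted group $H^0_\kappa(M/\F)$ is the space of basic functions $f$ with $df=f\kappa$.

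\prg{Mean curvature and balanced pairs}\label{pairs}
In this paragraph $\F$ is any foliation and $Q$ is any complement of $T\F$. A \emph{leafwise density} is a section $m$ of $|\Lambda^pT^*\F|$. A \emph{vector density} is a section $\eta$ of $T\F\otimes|\Lambda^pT^*\F|$. Its divergence is the leafwise density determined by $\dv(Y\otimes m)=\Lie_Ym$. Foliate fields act on both by Lie derivative, and the action commutes with $\dv$.

Let $m$ be the leafwise volume density of a metric. Rummler's formula \cite{Ru} says that the mean curvature form $\kappa$ vanishes on $T\F$ and satisfies
\begin{equation}\label{rummler}
\Lie_Xm=-\kappa(X)\,m
\end{equation}
for every local foliate field $X$ orthogonal to the leaves. In particular, $\kappa$ depends only on $m$ and on the normal bundle.

A \emph{pair} $(m,J)$ consists of a leafwise density $m$ and a bundle map $J$ from $Q$ to vector densities. Given a basic $1$-form $\kappa$, the pair is \emph{$\kappa$-balanced} if
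$$
\Lie_Xm+\kappa(X)\,m+\dv J(X)=0
$$
for every local foliate field $X$ in $Q$. The left hand side is linear in $X$ over basic functions, so it suffices to check the condition on a foliate frame. The $\kappa$-balanced pairs form a vector space.

\begin{lemma}\label{bal}
{\rm(a)} A pair with $m>0$ is $\kappa$-balanced if and only if the metrics with leafwise density $m$ and normal bundle $Q_J=\{X+J(X)/m\ |\ X\in Q\}$ have mean curvature form $\kappa$.

{\rm(b)} For any vector density $\eta$, the pair given by $m=\dv\eta$ and $J(X)=-\Lie_X\eta-\kappa(X)\eta$ is $\kappa$-balanced.

{\rm(c)} If $(m,J)$ is $\kappa$-balanced and $f$ is basic, then $e^{-f}(m,J)$ is $(\kappa+df)$-balanced.
\end{lemma}

\begin{proof}
For (a), use \eqref{rummler} and $\Lie_{X+J(X)/m}\,m=\Lie_Xm+\dv J(X)$. In (b), the expression $J(X)$ is linear in the foliate field $X$ over basic functions, so it defines a bundle map. The identity holds because $\kappa(X)$ is constant on plaques and $\Lie_X$ commutes with $\dv$. Part (c) is the Leibniz rule.
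\end{proof}

\prg{Construction of $\kF$}
Put $E=\ker d\pi/T\F^1$. Let $\nu$ be a positive density on $E$ which is invariant under holonomy and under $O(n)$. An example is the density induced by the natural transverse metric of $P$. A foliate field $X$ of $P$ preserves the fibration $\pi$, so
$$
\Lie_X\nu=\lambda(X)\,\nu
$$
for a basic function $\lambda(X)$. This function depends only on the transverse part of $X$, and it is linear in $X$ over the functions on $W$. Thus $\lambda$ is a basic $1$-form on $P$. It is closed, because $[\Lie_X,\Lie_Y]=\Lie_{[X,Y]}$. It is $O(n)$-invariant and vanishes on fundamental fields, so it comes from a closed basic form on $M$, also written $\lambda$. The \emph{tautness class} of $\F$ is
$$
\kF=[\lambda]\in H^1(M/\F).
$$
Changing $\nu$ adds to $\lambda$ the differential of a basic function. Two transverse metrics differ by a holonomy invariant positive automorphism of $TM/T\F$. This automorphism identifies their frame bundles, together with $\F^1$, $\pi$ and the $O(n)$-action. So $\kF$ depends only on $\F$. (Compare the description of the \'Alvarez class through Molino's sheaf in \cite{A2}.)

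\begin{proposition}\label{volume}
Consider a transversally complete bundle-like metric with basic mean curvature form $\kappa$. If one leaf closure has finite volume, then all do. In this case $\kappa$ is closed and $[\kappa]=\kF$.
\end{proposition}

\begin{proof}
Build $P$ and the complete fields $X_a$ from this metric, and lift its leafwise density $m$ to $P$. Then $m\otimes\nu$ is a density on the fibers of $\pi$. Put
$$
v(w)=\int_{\pi^{-1}(w)}m\otimes\nu\in\,]0,\infty].
$$
The map $q$ pushes $m\otimes\nu$ to the product of $m$ with a holonomy invariant transverse density on the corresponding leaf closure. The leaves are dense there, so this product is a constant multiple of the riemannian density. Thus $v(w)<\infty$ exactly when that leaf closure has finite volume.

By \eqref{rummler} we have $\Lie_{X_a}(m\otimes\nu)=(\lambda-\kappa)(X_a)\,m\otimes\nu$, and the factor is a function on $W$. Let $\varphi_t$ be the flow of $\overline X_a$. The flow of $X_a$ maps fibers diffeomorphically onto fibers, so
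$$
v(\varphi_tw)=v(w)\exp\int_0^t(\lambda-\kappa)(X_a)(\varphi_sw)\,ds .
$$
The fields $\overline X_a$ span $TW$. Their flows and $O(n)$ together act transitively on $W$, and $v$ is $O(n)$-invariant. So if $v$ is finite at one point, it is finite and smooth everywhere. It is then a basic function on $M$, and $\kappa=\lambda-d\log v$.
\end{proof}

Suppose that the leaves are relatively compact. Then $b$ is proper, so every bundle-like metric with transverse part $g_T$ is complete and of finite type. We can give any metric the transverse part $g_T$ without changing its mean curvature form. Hence \emph{every basic mean curvature form is closed and represents $\kF$}. In particular $\kF$ is the class of \cite{A1} for closed manifolds and that of \cite{RSW1} for CERFs.

\prg{Balanced pairs with small support}
Let $G$ be a simply connected Lie group with Lie algebra $\fg$, let $\Gamma$ be a dense subgroup, and let $U$ be a manifold. Write $\mathcal D(G)$ for the space of smooth families of densities on $G$, parametrized by $U$, with compact support in $U\times G$. Put
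$$
V(G,\Gamma)=\mathcal D(G)\big/\mathop{\rm span}\{\alpha-\gamma_*\alpha\ |\ \alpha\in\mathcal D(G),\ \gamma\in\Gamma\},
$$
where $\Gamma$ acts by left translations. The left invariant fields act on $V(G,\Gamma)$ by Lie derivative. We write $V(G,\Gamma)^\fg$ for the subspace which they annihilate.

\begin{proposition}\label{lie}
Integration over $G$ is an isomorphism $V(G,\Gamma)^\fg\to C^\infty_c(U)$.
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

The link with $\F$ is Haefliger's integration along the leaves (cf.\ \cite{H}). Take $U\times N$ as in \ref{molino}. Compactly supported leafwise densities on $U\times N$ are the $\Gamma$-coinvariants of those on $U\times\widehat N$, and the same holds for vector densities. The bundle $U\times\widehat N\to U\times G$ has connected fibers. So a compactly supported leafwise density upstairs has zero fiber integrals if and only if it is the divergence of a compactly supported vector density. Pushing forward $m\otimes\nu$ therefore gives an isomorphism
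\begin{equation}\label{haef}
\frac{\{\hbox{compactly supported leafwise densities on }U\times N\}}{\dv\{\hbox{compactly supported vector densities}\}}\ \cong\ V(G,\Gamma).
\end{equation}
For a foliate field $X$ on $P$ put $D_X=\Lie_X+\lambda(X)$, so that $\Lie_X(m\otimes\nu)=D_Xm\otimes\nu$. If $X$ is a transverse field of $N$, then $D_X$ corresponds under \eqref{haef} to the action of $\fg$. Integration over $G$ corresponds to
$$
I(m)(w)=\int_{\pi^{-1}(w)}m\otimes\nu .
$$

\begin{lemma}\label{pos}
Let $m$ and $m_1$ be compactly supported leafwise densities on $N$, with $I(m)>0$, $m_1\ge0$ and $m_1\neq0$. There are $\varepsilon>0$ and a compactly supported $\eta$ such that $m+\dv\eta\ge\varepsilon m_1$.
\end{lemma}

\begin{proof}
Use \eqref{haef} with $U$ a point. The non-negative densities on $N$ and those on $G$ define the same cone $\mathcal C\subset V(G,\Gamma)$. Since $\Gamma$ is dense, any compactly supported density on $G$ is dominated by a finite sum of $\Gamma$-translates of a given non-negative non-zero density. Hence
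$$
s(v)=\inf\{t\ |\ t[m_1]-v\in\mathcal C\}
$$
is less than $\infty$. It is at least $I(v)/I(m_1)$, and it is sublinear.

By the Hahn--Banach theorem there is a linear form $\phi\le s$ with $\phi(-[m])=s(-[m])$. It is non-negative on $\mathcal C$ and $\phi([m_1])=1$. So $\phi$ is given by a $\Gamma$-invariant Radon measure on $G$, which is left invariant by density. Thus $\phi=I/I(m_1)$ and $s(-[m])<0$. This means that $[m]-\varepsilon[m_1]\in\mathcal C$ for some $\varepsilon>0$.
\end{proof}

\begin{proposition}\label{core}
Let $\kappa$ represent $\kF$ and let $C$ be vertically compact. There is a $\kappa$-balanced pair $(m_0,J_0)$ on $M$, with vertically compact support, such that $m_0\ge0$ everywhere and $m_0>0$ on $C$.
\end{proposition}

\begin{proof}
By Lemma \ref{bal}\,(c) we may take $\kappa=\lambda$. We work on $P$, with densities and vector densities on whose support $\pi$ is proper. Let $V$ be the space of these densities modulo the divergences of these vector densities. It is a $C^\infty(W)$-module. On $V$ the operator $D_X$ depends only on the transverse part of $X$, and
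$$
D_{fX}=fD_X\quad(f\in C^\infty(W)),\qquad[D_X,D_Y]=D_{[X,Y]},\qquad I(D_Xm)=\overline X\,I(m).
$$
Let $V^\flat$ be the submodule annihilated by $D_Y$ for all foliate fields $Y$ tangent to the fibers of $\pi$. Over a trivializing set $U$, the transverse parts of these fields are the $C^\infty(U)$-combinations of elements of $\fg$. So \eqref{haef}, Proposition \ref{lie} and a locally finite partition of unity on $W$ show that $I\colon V^\flat\to C^\infty(W)$ is bijective.

Take $[m]\in V^\flat$ with $I(m)=1$, and let $X$ be any foliate field. If $Y$ is tangent to the fibers, so is $[Y,X]$. Hence $D_X[m]\in V^\flat$. Since $I(D_Xm)=\overline X1=0$, we get
\begin{equation}\label{parallel}
D_X[m]=0 .
\end{equation}

We now choose a good representative. Fix $w_0\in W$ and view $m$ near $w_0$ as a family $m(w)$ of densities on $N$. Take $m_1\ge0$ with compact support in $N$, positive on a compact set which contains the fibers of $\supp m\cup q^{-1}(C)$ over all $w$ near $w_0$. Lemma \ref{pos} gives $m(w_0)+\dv\eta\ge\varepsilon m_1$. Then $m(w)+\dv\eta\ge\varepsilon m_1/2$ for $w$ near $w_0$. Glue these $\eta$ with a partition of unity on $W$. We obtain a representative $m\ge0$ which is positive on $q^{-1}(C)$.

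By \eqref{parallel} there are vector densities $J_a$, on whose supports $\pi$ is proper, with $D_{X_a}m+\dv J_a=0$. Setting $J(X_a)=J_a$ defines a $\lambda$-balanced pair on $P$, relative to $Q^1$. Average it over $O(n)$. Then $m$ descends to a density $m_0$ on $M$. A local foliate field $X$ in $Q$ has a Levi-Civita horizontal lift $X^1$ in $Q^1$, which is foliate and invariant. So $J(X^1)$ descends to a vector density $J_0(X)$. The pair $(m_0,J_0)$ has the required properties.
\end{proof}

\prg{Prescribing the mean curvature}
Let $\mu$ be the leafwise density of $g$, and let $u$ and $C$ be as in Proposition \ref{exh}. Given a basic $1$-form $\kappa$ and a positive function $h$ on $\R$, let $(m_h,J_h)$ be the $\kappa$-balanced pair which Lemma \ref{bal}\,(b) associates with $\eta=h(u)\nabla u\otimes\mu$. Thus
\begin{equation}\label{mh}
m_h=\big(h'(u)|\nabla u|^2+h(u)\Delta u\big)\,\mu .
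\end{equation}

\begin{lemma}\label{flux}
There is a continuous positive function $\Lambda_0$ on $\R$ with the following property. If $h'\ge\Lambda_0h$ on $u(M)$, then on $M\setminus\inte C$ we have $m_h>0$ and
$$
\big|du\big(X+J_h(X)/m_h\big)\big|\le5|X|\qquad(X\in Q).
$$
\end{lemma}

\begin{proof}
Put $\Lambda=h'(u)/h(u)$ and $D=\Lambda|\nabla u|^2+\Delta u$, so that $m_h=h(u)D\mu$. Define a bundle map $Z\colon Q\to T\F$, independent of $h$, by $Z(X)\otimes\mu=(\Lie_X+\kappa(X))(\nabla u\otimes\mu)$ for foliate $X$. Then
$$
J_h(X)=-h(u)\big(\Lambda\,du(X)\nabla u+Z(X)\big)\otimes\mu .
$$
Where $D>0$, this gives
\begin{equation}\label{speed}
du\big(X+J_h(X)/m_h\big)=\frac{\Delta u\cdot du(X)-du(Z(X))}{D}.
\end{equation}
Consider a compact set $u^{-1}([j,j+1])\setminus\inte C$. In it, the zero set of $\nabla u$ has a neighborhood where $\Delta u\ge c>0$. There $D\ge\Delta u$ and $D\ge2\sqrt{c\Lambda}\,|\nabla u|$. On the rest of the compact set, $D\to\infty$ uniformly as $\Lambda\to\infty$. So for all large $\Lambda$ we have
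$$
D>0,\qquad D\ge|\Delta u|,\qquad D\ge\|Z\|\,|\nabla u|
$$
on this set. Choose $\Lambda_0$ accordingly for every $j\in\Z$. Then \eqref{speed} is bounded by $4|X|+|X|$.
\end{proof}

The two main results correspond to the two signs in Proposition \ref{exh}.

\begin{theorem}\label{TB}
Let $\F$ be a riemannian foliation with a complete bundle-like metric $g$, and suppose that its leaves are not relatively compact. Then every basic $1$-form $\kappa$, closed or not, is the mean curvature form of a complete bundle-like metric. This metric can be chosen with transverse part $g_T$ and conformal to $g$ along the leaves.
\end{theorem}

\begin{proof}
Take $\sigma=1$, so that $C=\emptyset$ and $u$ is an exhaustion. By Lemma \ref{flux}, applied to $\exp\int\Lambda_0$ (we may take $\Lambda_0$ smooth), the function $\Lambda_0(u)|\nabla u|^2+\Delta u$ is positive. Choose $h>0$ with $h'\ge\Lambda_0h$, so large that
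$$
h(u)\big(\Lambda_0(u)|\nabla u|^2+\Delta u\big)\ge|\nabla u|^p .
$$
Then $m_h=\vartheta\mu$ with $\vartheta>0$ and $\vartheta\ge|\nabla u|^p$.

Consider the metric with transverse part $g_T$, normal bundle $Q_{J_h}$ and leafwise part $\vartheta^{2/p}g$. Its leafwise density is $m_h$, so its mean curvature form is $\kappa$ by Lemma \ref{bal}\,(a). In this metric $du$ has norm at most $1$ on $T\F$ and at most $5$ on $Q_{J_h}$. Thus the proper function $u$ is Lipschitz, and the metric is complete.
\end{proof}

\begin{theorem}\label{TA}
Let $\F$ be a complete riemannian foliation and let $\kappa$ be a basic $1$-form. The following statements are equivalent:
\begin{itemize}
\item[(a)] The form $\kappa$ is the mean curvature form of a metric of finite type.
\item[(b)] The form $\kappa$ is closed and $[\kappa]=\kF$.
\end{itemize}
The metric in {\rm(a)} can be chosen with transverse part $g_T$. It can also be chosen complete if $p\ge2$ or if the leaves are relatively compact.
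\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. This is Proposition \ref{volume}.

\smallskip
$(b)\Rightarrow(a)$. If the leaves are relatively compact, $M$ itself is vertically compact. Proposition \ref{core} with $C=M$ and Lemma \ref{bal}\,(a) give a metric with transverse part $g_T$ and mean curvature form $\kappa$. It is complete, since $b$ is proper.

In the other case take $\sigma=-1$ in Proposition \ref{exh}, and take $(m_0,J_0)$ from Proposition \ref{core} for the resulting set $C$. Fix a leaf closure $\overline L$. The function $u$ is proper and bounded above. By \eqref{mh} there is a continuous function $\varepsilon>0$ on $\R$ such that the condition $h+|h'|\le\varepsilon$ on $u(M)$ implies two things:
\begin{itemize}
\item[-] $|m_h|\le m_0/2$ on $C$;
\item[-] the function $|m_h|/\mu$ is integrable on $\overline L$ for the metric $g$.
\end{itemize}
This condition is compatible with $h>0$ and $h'\ge\Lambda_0h$. Indeed, for $j\ge1$ put $h_j(t)=\exp(N_jt-1/(t+j))$ if $t>-j$ and $h_j(t)=0$ otherwise, where $N_j>0$ bounds $\Lambda_0$ on $[-j,\max u]$. Each $h_j$ satisfies $h_j'\ge\Lambda_0h_j$ on $]-\infty,\max u]$. So we can take $h=\sum c_jh_j$, with $c_j>0$ small enough.

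The pair $(m,J)=(m_0+m_h,J_0+J_h)$ is $\kappa$-balanced. We have $m>0$ on $C$ by the choice of $\varepsilon$, and outside $C$ by Lemma \ref{flux}. Consider a metric with transverse part $g_T$, normal bundle $Q_J$ and leafwise density $m$. Its mean curvature form is $\kappa$.

Let $S$ be the union of $C$ and the support of $(m_0,J_0)$. It is vertically compact. Outside $S$ the norm of $du$ on $Q_J$ is at most $5$. Along a horizontal curve of finite length the function $b$ is bounded, so the curve meets $S$ only inside a compact set. Hence $u$ is bounded along the curve, which therefore stays in a compact set. The metric is thus transversally complete. The closure $\overline L$ has finite volume, because $m_0$ has compact support in it. By Proposition \ref{volume} the metric has finite type.

Finally let $p\ge2$ and write $m=\vartheta\mu$. Choose as leafwise part
$$
\vartheta^{2/p}\big(1+B|\nabla u|^2\big)^{-1/p}\,\big(g+B\,du\otimes du\big),\qquad B=1+\vartheta^{-4/p}|\nabla u|^2 .
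$$
Its density is $m$. The square of the norm of $du$ on $T\F$ becomes
$$
\vartheta^{-2/p}|\nabla u|^2\big(1+B|\nabla u|^2\big)^{1/p-1}\le\vartheta^{-2/p}|\nabla u|\,B^{-1/2}\le1 .
$$
The previous argument now applies to every curve of finite length, so the metric is complete.
\end{proof}

The exception in dimension one is necessary. A complete flow whose leaves are not relatively compact is an $\R$-bundle (cf.\ \cite{NR}), and its leaves have infinite length for any complete metric.

\prg{Characterizations of tautness}
The next Lemma is a case of Sergiescu's duality (cf.\ \cite{Se}). We prove it in terms of $\lambda$.

\begin{lemma}\label{top}
If $\F$ is transversally oriented, then $H^n_{tc}(M/\F)^*\cong H^0_\lambda(M/\F)$.
\end{lemma}

\begin{proof}
The transverse volume form identifies $H^n_{tc}(M/\F)$ with the cokernel of the transverse divergence, from transverse fields to basic functions. Here all supports are compact in $W/O(n)$. Write the transverse volume density of $P$ as $\nu\otimes\pi^*\omega$, where $\omega$ is an invariant density on $W$. A transverse field $Y$ of $P$ then has divergence
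$$
\delta Y=\lambda(Y)+\dv_\omega\overline Y .
$$
Every transverse field of $M$ lifts to an $O(n)$-invariant one of $P$. Every invariant transverse field of $P$ projects to one of $M$ with the same divergence. By averaging, $H^n_{tc}(M/\F)$ is therefore the invariant part of $C^\infty_c(W)/\mathop{\rm Im}\delta$, where $\delta$ acts on the fields supported over compact subsets of $W$.

For foliate $X$ the form $\Lie_X\lambda=d(\lambda(X))$ vanishes on $E$. So $\lambda|_E$ vanishes either nowhere or everywhere. In the first case there is a transverse field $Y$ in $E$ with $\lambda(Y)=1$, and $\delta(fY)=f$. Thus the cokernel is $0$. The form $\lambda$ is not exact, since basic functions are constant on the fibers, and so $H^0_\lambda(M/\F)=0$ as well (see the proof of Theorem \ref{TC}).

In the second case $\lambda$ is a closed form on $W$. The cokernel is then the top compactly supported cohomology of $W$, twisted by $\lambda$ and by the orientation. By Poincar\'e duality its dual is $\{f\in C^\infty(W)\ |\ df=f\lambda\}$. The invariant part of this space is $H^0_\lambda(M/\F)$.
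\end{proof}

\begin{theorem}\label{TC}
Let $\F$ be a complete riemannian foliation and let $\kappa$ represent $\kF$. The following statements are equivalent:
\begin{itemize}
\item[(a)] The leaves are minimal for some metric of finite type.
\item[(b)] The class $\kF$ vanishes.
\item[(c)] $H^0_\kappa(M/\F)=\R$.
\item[(d)] $H^n_{tc}(M/\F)=\R$ (for $\F$ transversally oriented).
\end{itemize}
If they fail, the groups in {\rm(c)} and {\rm(d)} are $0$.
\end{theorem}

\begin{proof}
Theorem \ref{TA} gives $(a)\Leftrightarrow(b)$. For (c) we argue as in \cite{RSW1}. Along any path, $df=f\kappa$ is a linear differential equation. So its solutions form a space of dimension at most $1$, and a non-zero solution vanishes nowhere. Such a solution gives $\kappa=d\log|f|$. Conversely, $\kappa=d\phi$ gives the solution $e^\phi$. Lemma \ref{top} then gives (d).
\end{proof}

\begin{theorem}\label{TD}
Let $\F$ be a complete riemannian foliation. The following statements are equivalent:
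\begin{itemize}
\item[(a)] The foliation $\F$ is taut.
\item[(b)] The leaves are minimal for some complete bundle-like metric.
\item[(c)] The leaves are not relatively compact, or $\kF=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). If the leaves are relatively compact, every basic mean curvature form represents $\kF$, so (a) implies (c). Theorems \ref{TB} and \ref{TA}, applied to $\kappa=0$, show that (c) implies (b).
\end{proof}

For a CERF, Theorems \ref{TC} and \ref{TD} together give the three characterizations of \cite{RSW1}.

\prg{Foliations which are not complete}\label{examples}
Given any foliation $\F$ of $M$, let $\F\times\R$ be the foliation of $M\times\R$ with leaves $L\times\R$. It has the same holonomy pseudogroup and the same basic cohomology as $\F$, and no relatively compact leaf. It is always taut. Indeed, let $s$ be the coordinate of $\R$ and let $m>0$ be a leafwise density of $\F\times\R$ independent of $s$. Then $\dv(s\partial_s\otimes m)=m$, and Lemma \ref{bal} applies with $\kappa=0$.

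So part (a) below shows that, without completeness, tautness is not determined by the pseudogroup together with the knowledge of which leaves are relatively compact.

\begin{theorem}\label{TE}
{\rm(a)} There is a riemannian foliation, with complete holonomy pseudogroup and no relatively compact leaf, which is not taut.

{\rm(b)} There is a riemannian flow on a $4$-manifold whose mean curvature form is not basic for any metric.
\end{theorem}

\begin{proof}
(a) We start from a classical example. Let $\mathcal O$ be the ring of integers of a totally real cubic field, and let $\mathcal U\cong\Z^2$ be its group of totally positive units. The three real embeddings make $\mathcal O\rtimes\mathcal U$ a cocompact lattice of $\R^3\rtimes\R^2$. The first embedding gives a homomorphism from this Lie group onto the group $GA$ of orientation preserving affine maps of the line, and the image of the lattice is dense. The closed quotient manifold $M_0$ thus carries a Lie $GA$-foliation with dense leaves of dimension $3$.

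Let $M=M_0\setminus\{o\}$ for some point $o$. The pseudogroup is unchanged, hence complete. The leaves are still dense, so none is relatively compact.

Take a foliated chart with transverse coordinates $z\in\R^2$ and leafwise coordinates $y\in\R^3$, centered at $o$. Choose on $M_0$ a complement $Q$ spanned by the $\partial_{z_i}$ in this chart. Let $\nu$ be the transverse left Haar density. Since $GA$ is not unimodular, there is a foliate field $Y$ in $Q$ with $\Lie_Y\nu=\nu$.

Suppose that the foliation of $M$ is taut. By Lemma \ref{bal}\,(a) there is a $0$-balanced pair $(m,J)$ on $M$ with $m>0$. Let $\theta(y)$ and $\zeta(z)$ be bump functions with values in $[0,1]$, equal to $1$ near $0$ and with small supports. Put $f(z)=\int\theta\,m(z,\cdot)$ for $z\ne0$. The derivatives
$$
\partial_{z_i}f=-\int\theta\dv J(\partial_{z_i})=\int d\theta\big(J(\partial_{z_i})\big)
$$
are bounded near $0$, because $d\theta$ vanishes near $y=0$. So $f$ is bounded near $0$.

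On $M$ the expression $(Y\otimes m+J(Y))\otimes\nu$ is a vector field times a volume density, and its divergence is $m\otimes\nu$. Put $\zeta_\varepsilon(z)=\zeta(z/\varepsilon)$. The function $\psi=1-\theta\zeta_\varepsilon$ has compact support in $M$. Integration by parts gives
$$
\int_M\psi\,m\otimes\nu=\int f\,(Y\zeta_\varepsilon)\,\nu+\int\zeta_\varepsilon\,d\theta(J(Y))\otimes\nu=O(\varepsilon),
$$
since $Y\zeta_\varepsilon=O(1/\varepsilon)$ and $\supp\zeta_\varepsilon$ has area $O(\varepsilon^2)$. But the left hand side is at least the mass of $m\otimes\nu$ outside the chart, which is positive. This is a contradiction.

\smallskip
(b) We modify Carri\`ere's flow (cf.\ \cite{Ca}). Let $A\in SL(2,\Z)$ act in eigencoordinates by $(y,z)\mapsto(ay,z/a)$, with $a>1$. Let $T_A$ be the quotient of $\mathbb T^2\times\R$ by $(x,t)\sim(Ax,t-1)$. The flow in the direction $\partial_y$ is riemannian, with hyperbolic transverse metric $dt^2+\beta^2$, where $\beta=a^{-t}dz$. Its leaves are dense in the tori $\{t=\hbox{const}\}$. The characteristic form $a^tdy$ has mean curvature form $-(\log a)\,dt$.

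A basic $1$-form is $e(t)\,dt+k(t)\beta$, with $e$ and $k$ periodic. It is closed only if $k'=k\log a$, that is, only if $k=0$. So by Proposition \ref{volume} every basic mean curvature form on $T_A$ is
\begin{equation}\label{carr}
e(t)\,dt,\qquad\hbox{with }\int_0^1e=-\log a\ne0 .
\end{equation}

Choose finitely many small disjoint closed discs $D_i\subset T_A$, transverse to the flow and isometric to round hyperbolic discs. Choose them so that every torus $\{t=\hbox{const}\}$ meets the interior of one of them. Let $R_i$ be the half-turn of $D_i$ about its center. Consider $T_A\times\R$, with coordinate $s$ on $\R$ and the same flow on each level.

Remove the closed sets $(\partial D_i\times[0,\infty[)\cup(D_i\times\{0\})$. The hypersurfaces $\inte D_i\times\,]0,\infty[$ are then closed and two-sided. Cut along them and glue back by $R_i\times{\rm id}$. We obtain a connected $4$-manifold $M$ with a flow. The flow is riemannian, because the gluing preserves $dt^2+\beta^2+ds^2$.

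Suppose that some metric on $M$ has basic mean curvature form $\kappa$. Its pull-back $\kappa_s$ to the level $s$ is the mean curvature form of that level. For $s<0$ it has the form \eqref{carr}. By continuity, so does $\kappa_0=e(t)\,dt$ on $T_A\setminus\bigcup D_i$.

Push $\inte D_i$ slightly backwards and forwards along the original flow, obtaining discs $D_i^-$ and $D_i^+$. On each level $s>0$ the holonomy from $D_i^-$ to $D_i^+$ is $R_i$, so $\kappa_s|_{D_i^-}=R_i^*(\kappa_s|_{D_i^+})$. Letting $s\to0$, we find that $e(t)\,dt$ is $R_i$-invariant on $D_i$. Now $t$ and $t\circ R_i$ are Busemann functions of two distinct points at infinity, so their differentials are independent off a geodesic. Hence $e$ vanishes on $t(D_i)$ for every $i$. Thus $e=0$, which contradicts \eqref{carr}.
\end{proof}

\section{Appendix}

We prove Proposition \ref{lie}. The main case is that of a connected Lie group $A$ whose Lie algebra satisfies $[\fa,\fa]=\fa$. Such a group is unimodular. Give it a left invariant riemannian metric, write $|x|=d(1,x)$, and let $B_R=\{|x|\le R\}$. Let $\Gamma$ be a dense subgroup of $A$.

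\prg{Short words}
The following is the Solovay--Kitaev theorem (cf.\ \cite{Ku} for perfect groups). We repeat its proof because we need to bound the subwords.

\begin{lemma}\label{sk}
There are a finite symmetric set $\Sigma\subset\Gamma$ and constants $c$ and $R$ with the following property. For every $j\ge1$, each $x\in B_1$ is within distance $e^{-j^2}$ of a word in $\Sigma$, of length at most $cj^c$, whose initial subwords lie in $B_R$.
\end{lemma}

\begin{proof}
Choose a basis of $\fa$ of the form $[Y_i,Z_i]$, $1\le i\le N$. Let $\varepsilon$ be small and $|y|\le\varepsilon$. Write $y=\exp\sum t_i[Y_i,Z_i]$ and put
$$
a_i=\exp(\mathop{\rm sgn}(t_i)|t_i|^{1/2}Y_i),\qquad b_i=\exp(|t_i|^{1/2}Z_i).
$$
These elements have norm at most $c_0\varepsilon^{1/2}$. If $a_i'$ and $b_i'$ are within $\varepsilon$ of $a_i$ and $b_i$, the Campbell--Hausdorff formula gives $d(y,\prod[a_i',b_i'])\le c_0\varepsilon^{3/2}$. Here $c_0$ is a constant.

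Put $\varepsilon_{k+1}=c_0\varepsilon_k^{3/2}$, with $\varepsilon_0$ so small that $\varepsilon_{k+1}\le\varepsilon_k^{5/4}$ and $c_0\varepsilon_0^{1/2}\le1$. Let $\Sigma\subset\Gamma$ be finite, symmetric, and $\varepsilon_0$-dense in $B_1$. We claim that each $x\in B_1$ is within $\varepsilon_k$ of a word of length at most $(4N+1)^k$ whose initial subwords have norm at most $|x|+R_k$. Here $R_0=\varepsilon_0$ and $R_{k+1}=R_k+O(\varepsilon_k^{1/2})$.

The claim is clear for $k=0$. Let $w$ be the word of level $k$ for $x$. Apply the first paragraph to $y=w^{-1}x$, taking for $a_i'$ and $b_i'$ the words of level $k$ for $a_i$ and $b_i$. Then $w\prod[a_i',b_i']$ has the required length and precision. The initial subwords of $a_i'$, $b_i'$ and their inverses have norm at most $R_k+O(\varepsilon_k^{1/2})$. This gives the bound on the initial subwords of the new word.

The sequence $R_k$ is bounded, and $\varepsilon_k\le e^{-j^2}$ for some $k=O(1+\log j)$. The Lemma follows.
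\end{proof}

\prg{The perfect case}
We write $\gamma f$ for the left translate of a function $f$ by $\gamma$. The idea of using short words to solve cohomological equations appears, for compact groups, in \cite{Do}.

\begin{lemma}\label{perfect}
Let $Z$ be a manifold, and let $f\in C^\infty_c(Z\times A)$ satisfy $\int_Af(z,x)\,dx=0$ for every $z$. Then $f$ is a finite sum $\sum(f_\gamma-\gamma f_\gamma)$, with $\gamma\in\Gamma$ and $f_\gamma\in C^\infty_c(Z\times A)$.
\end{lemma}

\begin{proof}
Take compact sets $Z_0\subset Z$ and $K\supset B_3$ with $\supp f\subset Z_0\times K$. Let $\mathcal E$ be the space of smooth functions supported in $Z_0\times K$ with zero integrals over $A$. All the functions below are supported in one fixed compact set, and $\|\cdot\|_k$ denotes a $C^k$ norm on it. Fix $\rho\ge0$ on $A$, supported in $B_1$, with integral $1$.

Given $0<\delta\le1$, choose finitely many functions $\theta_i\ge0$ with $\sum\theta_i=1$ on $K$, and elements $\gamma_i\in\Gamma$ with $\gamma_i\supp\theta_i\subset B_\delta$. For $v\in\mathcal E$ put
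$$
\Pi v=\sum\gamma_i(\theta_iv),\qquad Tv=\int_A\rho(h)\,h(\Pi v)\,dh .
$$
Since $\Pi v$ has zero integrals,
$$
Tv(z,x)=\int_{B_\delta}\big(\rho(xy^{-1})-\rho(x)\big)\,\Pi v(z,y)\,dy .
$$
We fix $\delta$ so small that $T$ at least halves the $L^1$ norm over $A$, for each $z$. The operator $T$ preserves $\mathcal E$, is smoothing in $x$, and commutes with derivatives in $z$. So
\begin{equation}\label{contr}
\|T^jv\|_k\le c_k2^{-j}\|v\|_k\qquad(v\in\mathcal E).
\end{equation}

For $h\in B_1$ let $w_j(h)$ be a word given by Lemma \ref{sk}, chosen as a Borel function of $h$ with finitely many values. Put $T_jv=\int\rho(h)\,w_j(h)(\Pi v)\,dh$. Then $T_j$ preserves $\mathcal E$ and, enlarging $c_k$,
$$
\|T_jv\|_k\le c_k\|v\|_k,\qquad\|(T_j-T)v\|_k\le c_ke^{-j^2}\|v\|_{k+1}.
$$
Define $v_1=f$ and $v_{j+1}=T_jv_j$. Then $\|v_i\|_{k+1}\le c_{k+1}^{\,i-1}\|f\|_{k+1}$ and
$$
v_{j+1}=T^jf+\sum_{i\le j}T^{j-i}(T_i-T)v_i .
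$$
The series $\sum_i(2c_{k+1})^ie^{-i^2}$ converges. So \eqref{contr} gives $\|v_j\|_k=O(2^{-j})$ for every $k$.

For a word $w=s_1\cdots s_l$ we have $v-wv=\sum_i(1-s_i)(s_{i+1}\cdots s_l\,v)$. The terminal subwords of $w_j(h)$ lie in $B_{2R}$. Apply this to
$$
v_j-v_{j+1}=\sum_i(1-\gamma_i)(\theta_iv_j)+\int\rho(h)\big(\Pi v_j-w_j(h)\Pi v_j\big)\,dh .
$$
We obtain $v_j-v_{j+1}=\sum_\gamma(f_{j,\gamma}-\gamma f_{j,\gamma})$, where $\gamma$ runs over the fixed finite set $\Sigma\cup\{\gamma_i\}$. The $f_{j,\gamma}$ are supported in a fixed compact set, and $\|f_{j,\gamma}\|_k=O(j^c2^{-j})$ for every $k$. Summing over $j$ ends the proof.
\end{proof}

\prg{Proof of Proposition \ref{lie}}
We now let $\Gamma$ be a dense subgroup of the simply connected group $G$, and we argue by induction on $\dim G$. The trivial group is clear.

Let $A$ be the last non-trivial term of the derived series of $G$. It is closed, normal and simply connected. It is either a vector group or a group with $[\fa,\fa]=\fa$. The corresponding derived subgroup of $\Gamma$ is dense in $A$, so $\Gamma_A=\Gamma\cap A$ is dense in $A$. The group $G/A$ is simply connected and solvable, hence contractible. So $G\cong A\times G/A$, with $A$ acting by left translation on the first factor.

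Let $V'$ be the space of $\Gamma_A$-coinvariants of $\mathcal D(G)$. It carries commuting actions of $\Gamma$ and $\fg$. Integration over $A$ is an equivariant surjection $V'\to\mathcal D(G/A)$. Let $V_0$ be its kernel, and let $V_1\subset V'$ be the subspace annihilated by $\fa$. Both are invariant under $\Gamma$, and under $\fg$ because $\fa$ is an ideal. Put $\square=\sum\Lie_{Y_i}^2$ for a basis $(Y_i)$ of $\fa$. We claim that
\begin{equation}\label{split}
V'=V_1\oplus V_0,\quad\hbox{and $\square$ is bijective on }V_0 .
\end{equation}

If $[\fa,\fa]=\fa$, Lemma \ref{perfect} with $Z=U\times G/A$ gives $V_0=0$. Then $V'=\mathcal D(G/A)$, on which $\fa$ acts trivially, and \eqref{split} holds.

If $A$ is a vector group, $\Gamma_A$ contains a lattice $\Lambda$. Periodization identifies the $\Lambda$-coinvariants of $\mathcal D(G)$ with the compactly supported families of densities on $A/\Lambda\times G/A$. On each torus $A/\Lambda$ the $Y_i$ form a basis of constant vector fields, depending smoothly on the point of $G/A$. By Fourier series this space is the direct sum of two parts. On the elements which are constant along the tori, $\fa$ acts by zero. On the elements with zero integral along the tori, $\square$ is bijective. The decomposition and $\square$ commute with the translations by $\Gamma_A$. Taking $\Gamma_A$-coinvariants gives \eqref{split}.

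Now take $\Gamma$-coinvariants in \eqref{split}. We get a decomposition of $\fg$-modules
$$
V(G,\Gamma)=V(G/A,\Gamma A/A)\oplus(V_0)_\Gamma .
$$
The operator $\square$ commutes with $\Gamma$, so it is still bijective on $(V_0)_\Gamma$. This summand therefore contains no non-zero $\fg$-invariant element. Hence integration over $A$ identifies $V(G,\Gamma)^\fg$ with $V(G/A,\Gamma A/A)^{\fg/\fa}$. The induction hypothesis ends the proof.\qed

\end{document}
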